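\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Tr}{\operatorname{Tr}_{\Gamma}}
\newcommand{\WF}{\operatorname{WF}_{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strong multiplicity one in variable curvature]{A strong multiplicity one theorem for\\ analytic metrics of variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Yau's question whether two spectra that agree outside a small set must be equal. Let $M_1$ and $M_2$ be closed real analytic surfaces without contractible closed geodesics, for instance of nonpositive curvature. If their eigenvalue multiplicities differ at only $o(\sqrt{\Lambda})$ points below $\Lambda$, then $M_1$ and $M_2$ are isospectral. The threshold is sharp. The same conclusion holds for Schr\"odinger operators with analytic potentials, and for all closed analytic manifolds of odd dimension.
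\end{abstract}

\maketitle

\section{Introduction}

Since the work of Weyl, geometric information has mostly been extracted from the spectrum of the Laplacian through its asymptotic behaviour. One may therefore ask how much is lost when some of the eigenvalues are forgotten. In connection with Kac's problem, Yau \cite[Problem 68]{Ya} asked whether two spectra that coincide with finitely many exceptions are identical, and what happens when the exceptions are infinite but sparse. Because of the analogy with newforms, an affirmative answer is called a strong multiplicity one theorem.

For closed manifolds, the affirmative answers known to us are of two kinds. In odd dimensions, finitely many exceptions are ruled out because the heat trace expansion contains no integral powers of the time (\textit{cf.} \cite[Section 7]{AP}). The other results concern locally symmetric spaces. Elstrodt, Grunewald and Mennicke \cite{EGM} treated hyperbolic $3$-manifolds, and Bhagwat and Rajan \cite{BR} all quotients of a rank one symmetric space of noncompact type. For the latter, Kelmer \cite{Ke} allowed $o(\sqrt\Lambda)$ exceptions below $\Lambda$, counted with multiplicity. Recently Pujahari and Satpathy \cite{PS} dealt with finitely many exceptions in higher rank, and with certain pairs of different symmetric spaces. All these proofs use the homogeneity of the universal cover.

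The purpose of this paper is to remove homogeneity. The two manifolds will have variable curvature, and we assume no relation between their universal covers.

All manifolds are connected. By an \emph{analytic Schr\"odinger operator} we mean $H=\Delta+V$, where $\Delta\geq 0$ is the Laplacian of a closed real analytic Riemannian manifold $M$, and $V$ is a real valued analytic function on $M$. Let $m(\lambda,H)=\dim\ker(H-\lambda)$.

\begin{definition}
Two such operators $H_1$ and $H_2$ are \emph{almost isospectral} if
\[
\#\{\lambda\leq\Lambda\ :\ m(\lambda,H_1)\neq m(\lambda,H_2)\}=o(\sqrt{\Lambda})\qquad(\Lambda\to\infty).
\]
They are \emph{isospectral} if $m(\lambda,H_1)=m(\lambda,H_2)$ for every $\lambda$.
\end{definition}

No condition is placed on the size of the differences of the multiplicities. Our main result is the following.

\begin{theorem}\label{surf}
Let $H_1$ and $H_2$ be analytic Schr\"odinger operators on closed surfaces $M_1$ and $M_2$ without contractible closed geodesics. If $H_1$ and $H_2$ are almost isospectral, then they are isospectral.
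\end{theorem}

On a manifold without conjugate points, every geodesic lifts to a minimizing geodesic of the universal cover. So we obtain:

\begin{corollary}\label{cor}
Let $M_1$ and $M_2$ be closed analytic surfaces of nonpositive curvature or, more generally, without conjugate points. If their Laplace spectra agree outside a finite set, or outside a set with $o(\sqrt\Lambda)$ points below $\Lambda$, then they are isospectral.
\end{corollary}

\begin{remark}
The bound $o(\sqrt\Lambda)$ cannot be replaced by $c\sqrt\Lambda$ for any fixed $c>0$. Let $K_{a,b}$ be the flat Klein bottle obtained from $\R^2$ by the maps $(x,y)\mapsto(x+a/2,-y)$ and $(x,y)\mapsto(x,y+b)$. It has the basis of eigenfunctions
\begin{gather*}
e^{2\pi imx/a}\cos(2\pi ny/b)\quad(m\text{ even},\ n\geq0),\\
e^{2\pi imx/a}\sin(2\pi ny/b)\quad(m\text{ odd},\ n\geq1).
\end{gather*}
Those with $mn\neq0$ contribute the same eigenvalues to $K_{a,b}$ and $K_{b,a}$. Hence the two spectra differ in at most $(a+b)\sqrt\Lambda/2\pi$ points below $\Lambda$. But for $a>b$ the number $4\pi^2/a^2$ is an eigenvalue of $K_{b,a}$ and not of $K_{a,b}$.
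\end{remark}

Theorem \ref{surf} rests on a formula, valid in every dimension, for the exceptional multiplicities. Let $\wt H$ be the lift of $H$ to the universal cover $\wt M$, and let $\wt m(\lambda,H)$ be the von Neumann dimension of the kernel of $\wt H-\lambda$ in $L^2(\wt M)$.

\begin{theorem}\label{general}
Let $H_1$ and $H_2$ be almost isospectral analytic Schr\"odinger operators on closed manifolds without contractible closed geodesics. Then
\[
m(\lambda,H_1)-m(\lambda,H_2)=\wt m(\lambda,H_1)-\wt m(\lambda,H_2)\qquad\forall\ \lambda\in\R,
\]
and the von Neumann spectral measures of $\wt H_1$ and $\wt H_2$ have the same continuous part. In particular, $H_1$ and $H_2$ are isospectral if $\wt H_1$ and $\wt H_2$ have no square integrable eigenfunctions.
\end{theorem}

As in the treatment of the spherical spectrum in \cite{BR}, we compare two trace formulas near the identity, where the other conjugacy classes do not contribute, and then continue analytically. In variable curvature the identity terms are unknown functions and do not cancel. We show that they are analytic at all nonzero times, and apply a gap theorem of Fabry type. Analytic continuation of the wave kernel inside the light cone was used on flat tori by Eskin, Ralston and Trubowitz \cite{ERT}. To deduce Theorem \ref{surf}, we rule out square integrable eigenfunctions on the cover by a noncommutative form of the argument of Thomas \cite{Th}.

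\begin{remark}
The last step uses that the operators act on functions. On a closed hyperbolic surface of genus $g$, the Hodge Laplacians on functions and on $(0,1)$-forms have the same nonzero spectrum, while their kernels have dimensions $1$ and $g$. The difference $g-1$ is the von Neumann dimension of the space of $L^2$ harmonic $(0,1)$-forms on the cover.
\end{remark}

In odd dimensions we need no hypothesis on the geodesics.

\begin{theorem}\label{odd}
Almost isospectral analytic Schr\"odinger operators on closed manifolds of odd dimension are isospectral.
\end{theorem}

\begin{remark}
We do not settle Yau's question in full. Analyticity is essential to our proofs, and surfaces with contractible closed geodesics are not covered. In even dimensions at least four, Theorem \ref{general} gives isospectrality only when the covers are known to have no $L^2$ eigenfunctions.
\end{remark}

\section{Preliminaries}

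Adding the same constant to $H_1$ and $H_2$ affects neither the hypotheses nor the conclusions of the theorems. So we assume from now on that all Schr\"odinger operators satisfy $V\geq1$.

\subsection{The von Neumann trace}
We refer to \cite{At} for the following facts. Let $\Gamma$ be the deck group of $\wt M\to M$. The bounded operators on $L^2(\wt M)$ commuting with $\Gamma$ form a von Neumann algebra $\mathcal N$, with a faithful normal semifinite trace $\Tr$. If $\varphi$ is a bounded, rapidly decreasing Borel function, then $\varphi(\wt H)$ has a smooth kernel, and $\Tr\varphi(\wt H)$ is the integral of this kernel along the diagonal over a fundamental domain.

Define measures on $[1,\infty)$ by
\[
\mu=\sum_\lambda m(\lambda,H)\,\delta_{\sqrt\lambda},\qquad
\wt\mu(B)=\Tr\,\mathbf 1_B\big(\wt H^{1/2}\big).
\]
Both have polynomial growth. The second is the von Neumann spectral measure, and $\wt m(\lambda,H)=\wt\mu(\{\sqrt\lambda\})$.

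\subsection{The trace formula near the identity}
Consider the even tempered distributions
\[
w(t)=\int\cos(tr)\,d\mu(r),\qquad \wt w(t)=\int\cos(tr)\,d\wt\mu(r).
\]
Let $U(t,x,y)$ be the distribution kernel of $\cos(t\wt H^{1/2})$. By finite propagation speed,
\begin{equation}\label{speed}
\supp U\subseteq\{(t,x,y)\ :\ d(x,y)\leq|t|\}.
\end{equation}
For $\psi\in C_c^\infty(\R)$ the kernel $k_\psi(x,y)=\int\psi(t)U(t,x,y)\,dt$ is smooth, and the corresponding operator on $M$ has kernel $\sum_{\gamma}k_\psi(x,\gamma y)$. Thus, for a fundamental domain $\mathcal F$,
\[
\langle w,\psi\rangle=\sum_{\gamma\in\Gamma}\int_{\mathcal F}k_\psi(x,\gamma x)\,dx,
\qquad
\langle\wt w,\psi\rangle=\int_{\mathcal F}k_\psi(x,x)\,dx.
\]
There is $\ell>0$ such that $d(x,\gamma x)\geq\ell$ for all $x$ and all $\gamma\neq1$. Hence
\begin{equation}\label{near}
w=\wt w\quad\text{on }(-\ell,\ell).
\end{equation}

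\subsection{Some results on analytic singularities}
We write $\WF(u)$ for the analytic wave front set of a distribution $u$ on an analytic manifold $X$. For the next theorem see \cite[Sections 8.5 and 8.6]{Ho1}, \cite{Ho2} and \cite{SKK}.

\begin{theorem}\label{micro}
\begin{enumerate}[(i)]
\item Let $P$ be a differential operator with analytic coefficients and real principal symbol $p$, and let $Pu=0$. Then $p$ vanishes on $\WF(u)$. A null bicharacteristic of $p$ along which the fibre derivative of $p$ does not vanish is either contained in $\WF(u)$ or disjoint from it.
\item If $\WF(u)$ does not meet the conormal bundle of an analytic submanifold $Y$, then $u|_Y$ is defined, and every covector in $\WF(u|_Y)$ is the restriction of a covector in $\WF(u)$.
\item Let $X=I\times M$, with $I$ an open interval and $M$ a closed analytic Riemannian manifold. If $\WF(u)$ contains no covector of the form $(t,\tau;x,0)$, then $\int_Mu(t,x)\,dx$ is analytic on $I$.
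\end{enumerate}
\end{theorem}

We also need the convergence of Hadamard's series, and the theorem of Thomas.

\begin{theorem}[\cite{Ha}, {\cite[Chapters 4 and 6]{Fr}}]\label{had}
Let $H$ be an analytic Schr\"odinger operator on a closed manifold of odd dimension. There are $\varepsilon,C>0$ such that, for $d(x,y)<t<\varepsilon$, the kernel of $H^{-1/2}\sin(tH^{1/2})$ equals
\[
\sum_{k\geq0}u_k(x,y)\,\big(t^2-d(x,y)^2\big)^k,
\]
where the $u_k$ are analytic and $|u_k|\leq C^{k+1}$.
\end{theorem}

\begin{theorem}[\cite{Th}, {\cite[Theorem XIII.100]{RS}}]\label{thomas}
If $W$ is a smooth real function on $\R^2$, periodic under a lattice, then $\Delta+W$ has no eigenfunction in $L^2(\R^2)$.
\end{theorem}

\section{Proof of Theorems \ref{surf} and \ref{general}}

\subsection{Two preliminary lemmas}
The first lemma describes the identity term of the trace formula.

\begin{lemma}\label{analytic}
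If $H$ is analytic and $M$ has no contractible closed geodesic, then $\wt w$ is analytic on $(0,\infty)$.
\end{lemma}

\begin{proof}
The kernel $U$ is annihilated by both $\partial_t^2+\wt H_x$ and $\partial_t^2+\wt H_y$. By Theorem \ref{micro}(i), every point $(t,\tau;x,\xi;y,\eta)$ of $\WF(U)$ satisfies $|\tau|=|\xi|=|\eta|$, and so $\tau\neq0$. Let $\kappa$ be the sign of $\tau$, and let $G^s$ be the unit speed geodesic flow on the nonzero covectors of $\wt M$. Following the bicharacteristics of the two operators in turn, we get
\begin{equation}\label{flow}
\big(t-\kappa s-\kappa s',\,\tau;\ G^s(x,\xi);\ G^{s'}(y,\eta)\big)\in\WF(U)\qquad\forall\ s,s'\in\R.
\end{equation}

Suppose that $t>0$, $y=x$ and $\eta=-\xi$. Let $c(s)$ be the base point of $G^s(x,\xi)$; it is also the base point of $G^{-s}(x,-\xi)$. Take $s=\kappa t+r$ and $s'=-r$ in \eqref{flow}. The time coordinate becomes zero, so \eqref{speed} gives $c(\kappa t+r)=c(r)$ for all $r$. Thus $c$ is a closed geodesic of $\wt M$, contrary to the hypothesis.

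Since $\tau\neq0$ on $\WF(U)$, Theorem \ref{micro}(ii) shows that the restriction $u(t,x)=U(t,x,x)$ is defined. By the previous paragraph, $\WF(u)$ contains no covector $(t,\tau;x,0)$ with $t>0$. The distribution $u$ descends to $\R\times M$, and $\wt w(t)=\int_Mu(t,x)\,dx$. The lemma follows from Theorem \ref{micro}(iii).
\end{proof}

The second lemma is a form of the Fabry gap theorem, with no separation condition on the frequencies. The method of proof, by a differential operator of infinite order, is due to Ehrenpreis and Kawai (see \cite{Ka}, \cite{BS}).

\begin{lemma}\label{gap}
Let $1\leq r_1<r_2<\cdots$ be a finite or infinite sequence with $\#\{j:r_j\leq R\}=o(R)$, and let $c_j=O(r_j^N)$ for some $N$. Let $f$ be an analytic function on an open interval $I$. If the distribution $T(t)=\sum_jc_j\cos(r_jt)$ equals $f$ on a nonempty open interval $J\subseteq I$, then $T=f$ on $I$.
\end{lemma}

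\begin{proof}
Put
\[
Q(\zeta)=\prod_j\big(1+\zeta^2/r_j^2\big)=\sum_kq_k\zeta^k.
\]
By the density assumption, $\log|Q(\zeta)|\leq\log Q(|\zeta|)=o(|\zeta|)$. Hence $|q_k|\leq C_\delta\delta^k/k!$ for every $\delta>0$. By Cauchy's estimates, the series $\mathcal Q=\sum_kq_k(d/dz)^k$ converges locally uniformly when applied to a holomorphic function on any open subset of $\C$. The operator $\mathcal Q$ is continuous, commutes with restriction to open subsets, and satisfies $\mathcal Qe^{\zeta z}=Q(\zeta)e^{\zeta z}$.

The functions $T_\pm(z)=\frac12\sum_jc_je^{\pm ir_jz}$ are holomorphic for $\pm\operatorname{Im}z>0$ and are annihilated by $\mathcal Q$. They grow at most like a power of $|\operatorname{Im}z|^{-1}$, and $T(t)=T_+(t+i0)+T_-(t-i0)$. Extend $f$ holomorphically to a connected open set $\Omega$ with $\Omega\cap\R=I$. On $\Omega\setminus\R$ define
\[
\Phi=T_+-f\quad(\operatorname{Im}z>0),\qquad\Phi=-T_-\quad(\operatorname{Im}z<0).
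\]
The jump of $\Phi$ across $I$ is $T-f$. A holomorphic function of such growth extends across any interval on which its jump vanishes \cite[Theorem 3.1.12]{Ho1}, so $\Phi$ extends across $J$. Now $\mathcal Q\Phi$ vanishes below the real axis, hence also just above $J$, where it equals $-\mathcal Qf$. Therefore $\mathcal Qf=0$ on $\Omega$, and
\begin{equation}\label{kill}
\mathcal Q\Phi=0\quad\text{on }\Omega\setminus\R.
\end{equation}

Let $a\in J$, and let $b,c\in I$ with $a<b<c$. We show that $T=f$ on $(a,b)$; the part of $I$ to the left of $a$ is treated by reflection. Choose $\chi\in C_c^\infty(I)$ equal to $1$ near $[a,b]$ and vanishing near $[c,\infty)$. Since $T-f$ vanishes near $a$, there is a distribution $v$, with compact support in $(a,c)$, which equals $\chi\cdot(T-f)$ to the right of $a$. Its Cauchy transform
\[
\Psi(z)=\frac1{2\pi i}\Big\langle v,\frac1{t-z}\Big\rangle
\]
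is holomorphic off $\supp v$ and has jump $v$. So $\Psi-\Phi$ extends across $(a,b)$. By \eqref{kill}, $\mathcal Q\Psi$ extends holomorphically to $\C\setminus[b,c]$.

Let $L(s)=\langle v,e^{-st}\rangle$. Integrating by parts on a contour around $[a,c]$, and using that $Q$ is even, we find
\[
Q(s)L(s)=-\oint e^{-sz}\,\mathcal Q\Psi(z)\,dz.
\]
The contour can be shrunk into any neighbourhood of $[b,c]$. As $Q\geq1$ on $\R$, it follows that $L(s)=O(e^{-b's})$ as $s\to+\infty$, for every $b'<b$. For large $k$, the function $(1+s)^{-k}e^{b's}L(s)$ is thus bounded on the imaginary axis and on the positive real axis. It is of exponential type, so the Phragm\'en--Lindel\"of theorem in each quadrant shows that it is bounded for $\operatorname{Re}s\geq0$. By the Paley--Wiener--Schwartz theorem, $\supp v\subseteq[b',\infty)$. Hence $v=0$ on $(a,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
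Since $H_1$ and $H_2$ are almost isospectral,
\[
T(t)=w_1(t)-w_2(t)=\sum_\lambda\big(m(\lambda,H_1)-m(\lambda,H_2)\big)\cos(t\sqrt\lambda)
\]
has the form required in Lemma \ref{gap}. By \eqref{near}, $T=\wt w_1-\wt w_2$ on an interval around $0$. By Lemma \ref{analytic}, $\wt w_1-\wt w_2$ is analytic on $(0,\infty)$. Lemma \ref{gap} shows that $T=\wt w_1-\wt w_2$ on $(0,\infty)$. Both sides are even and they agree near $0$, so they agree on $\R$. Fourier inversion gives
\[
\mu_1-\mu_2=\wt\mu_1-\wt\mu_2.
\]
The theorem follows on comparing the atomic and the continuous parts of the two sides. \qed

\subsection{Proof of Theorem \ref{surf}}
By a theorem of Birkhoff, every metric on $S^2$ has a closed geodesic. So a closed surface without contractible closed geodesics has infinite fundamental group. Theorem \ref{surf} is therefore a consequence of Theorem \ref{general} and the following proposition, which does not need analyticity. \qed

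\begin{proposition}\label{noeig}
Let $M$ be a closed smooth Riemannian surface with infinite fundamental group, and let $H=\Delta+V$ with $V$ smooth and real. Then $\wt H$ has no eigenfunction in $L^2(\wt M)$.
\end{proposition}

\section{Proof of Proposition \ref{noeig}}

For lack of a reference in genus at least two, we give a complete proof. Following Thomas, we embed the operator in a holomorphic family of gauge transforms, one member of which is invertible. Invertibility is obtained from a holomorphic Morse phase, a device used in inverse problems by Bukhgeim \cite{Bu} and by Guillarmou and Tzou \cite{GT}. Floquet theory is not available, and is replaced by the subharmonicity of the logarithm of the Fuglede--Kadison determinant, due to Brown \cite{Br}. A discrete analogue of the proposition, for regular hyperbolic tilings, was proved by Nachmias \cite{Na}, who also starts from a cocycle on a compact quotient.

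\subsection{Reduction to the hyperbolic plane}
Passing to a double cover, we may assume that $M$ is oriented. Write its metric as $e^{2\sigma}g_0$, with $g_0$ of constant curvature $0$ or $-1$. From now on $\Delta$, the Sobolev spaces $H^k$ and all norms refer to the lift of $g_0$, and $\|\cdot\|$ is the $L^2$ norm. An $L^2$ eigenfunction of $\wt H$ with eigenvalue $\lambda$ is a nonzero solution of
\begin{equation}\label{eigen}
(\Delta+W)u=0,\qquad u\in H^2,
\end{equation}
where $W=e^{2\sigma}(V-\lambda)$ is smooth, real and $\Gamma$-invariant. In the flat case this contradicts Theorem \ref{thomas}. So let $M=\Gamma\backslash\Hy$ be hyperbolic, of genus $g\geq2$.

The canonical system of $M$ has no base points, so by Bertini's theorem there is a nonzero holomorphic $1$-form $\omega$ on $M$ with simple zeros. Let $F=h+i\theta$ be a primitive of $\omega$ on $\Hy$, and let $Z\subset\Hy$ be the zero set of $\omega$, a finite union of $\Gamma$-orbits. The forms $dh$ and $d\theta$ are $\Gamma$-invariant. The function $\theta$ is harmonic, and its critical points are nondegenerate saddles at the points of $Z$.

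Let $D=\bar\partial$, acting from functions to $(0,1)$-forms, and let $D^*$ be its formal adjoint, so that $\Delta=2D^*D$. The operator $D$ commutes with multiplication by holomorphic functions, and $D^*$ with multiplication by antiholomorphic functions. Let $\mathcal A$ be the kernel of $D^*$ in $L^2$, that is, the space of square integrable antiholomorphic $1$-forms. Let $\Pi$ be the orthogonal projection onto $\mathcal A$.

Since $\Delta\geq1/4$ on $\Hy$, the maps $\Delta:H^{k+2}\to H^k$ are isomorphisms. If $\beta$ and $D^*\beta$ are square integrable, then $(1-\Pi)\beta=2D\Delta^{-1}D^*\beta$. Together with interior estimates and the Sobolev embedding, this gives, for $(0,1)$-forms,
\begin{align}
\|\alpha\|_{H^k}&\leq C_k\|\alpha\|&&(\alpha\in\mathcal A),\label{ea}\\
\|(1-\Pi)\beta\|_{H^{k+1}}&\leq C_k\|D^*\beta\|_{H^k}&&(\beta\in L^2,\ D^*\beta\in H^k),\label{eb}\\
\textstyle\sum_{p\in Z}|\beta(p)|^2&\leq C\|\beta\|_{H^2}^2&&(\beta\in H^2).\label{ec}
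\end{align}
We fix a $\Gamma$-invariant family of disjoint small coordinate discs $(B_p,z)$ centred at the points $p\in Z$, and an invariant family of functions $\chi_p\in C_c^\infty(B_p)$ equal to $1$ near $p$.

\subsection{Some estimates}

\begin{lemma}\label{sample}
For $\alpha\in\mathcal A$ we have $\|\alpha\|^2\leq C\sum_{p\in Z}|\alpha(p)|^2$.
\end{lemma}

\begin{proof}
Write $\alpha(p)=a_p\,d\bar z$ in the coordinate of $B_p$. Put $\eta=\sum_pa_p\chi_p\,d\bar z$ and $k=(\alpha-\eta)/\bar\omega$. As the zeros of $\omega$ are simple, $k$ is a smooth function, antiholomorphic near $Z$. It lies in $H^1$: away from $Z$ because $|\omega|$ is bounded below, and near $Z$ by Cauchy's estimates. The form $D\bar k$ is supported in the union of the sets $\supp d\chi_p$, and is $O(|a_p|)$ on $B_p$. Since $\Delta\geq1/4$,
\[
\|k\|^2\leq8\|D\bar k\|^2\leq C\sum_p|a_p|^2.
\]
The lemma follows from $\alpha=\eta+k\bar\omega$.
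\end{proof}

\begin{lemma}\label{osc}
Let $\tau$ be real and $|\tau|$ large.
\begin{enumerate}[(i)]
\item For $(0,1)$-forms $\beta,\beta'\in H^1$,
\[
|\langle e^{-2i\tau\theta}\beta,\beta'\rangle|\leq C|\tau|^{-3/4}\|\beta\|_{H^1}\|\beta'\|_{H^1}.
\]
\item There are constants $c_p>0$, depending only on the $\Gamma$-orbit of $p$, such that for $\alpha,\alpha'\in\mathcal A$,
\[
\langle e^{-2i\tau\theta}\alpha,\alpha'\rangle=\frac1{|\tau|}\sum_{p\in Z}c_p\,e^{-2i\tau\theta(p)}\langle\alpha(p),\alpha'(p)\rangle+O\big(\tau^{-2}\|\alpha\|\|\alpha'\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All local estimates below are uniform in $p$, since $d\theta$ is $\Gamma$-invariant.

(i) We may assume that $\beta$ and $\beta'$ are smooth with compact support. Let $f$ be their pointwise inner product. Put $r=\min(1,d(\cdot,Z))$ and $\varepsilon=|\tau|^{-1/2}$, and note that $|d\theta|\asymp r$. Split the integral by a cutoff equal to $1$ for $r\leq\varepsilon$ and to $0$ for $r\geq2\varepsilon$, with gradient $O(1/\varepsilon)$. One integration by parts in the outer piece gives
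\[
\Big|\int e^{-2i\tau\theta}f\Big|\leq\int_{r\leq2\varepsilon}|f|+\frac C{|\tau|}\int_{r\geq\varepsilon}\Big(\frac{|df|}r+\frac{|f|}{r^2}\Big).
\]
The complement of the discs $B_p$ contributes $O(|\tau|^{-1}\|\beta\|_{H^1}\|\beta'\|_{H^1})$. Put $N_p=\|\beta\|_{H^1(B_p)}\|\beta'\|_{H^1(B_p)}$. Since $H^1(B_p)\subset L^8(B_p)$, the norms of $f$ in $L^4(B_p)$ and of $df$ in $L^{8/5}(B_p)$ are $O(N_p)$. By H\"older's inequality, the integrals of $|f|$, $|df|/r$ and $|f|/r^2$ over the indicated parts of $B_p$ are respectively
\[
O(\varepsilon^{3/2}N_p),\qquad O(\varepsilon^{-1/4}N_p),\qquad O(\varepsilon^{-1/2}N_p).
\]
So $B_p$ contributes $O(|\tau|^{-3/4}N_p)$. Finally $\sum_pN_p\leq\|\beta\|_{H^1}\|\beta'\|_{H^1}$.

(ii) Let $f$ be the pointwise inner product of $\alpha$ and $\alpha'$. Two integrations by parts show that $(1-\sum_p\chi_p)f$ contributes $O(\tau^{-2}\|\alpha\|_{H^2}\|\alpha'\|_{H^2})$. The Hessian of $\theta$ at $p$ has signature zero. So stationary phase \cite[Theorem 7.7.5]{Ho1} gives
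\[
\int e^{-2i\tau\theta}\chi_pf=\frac{c_p}{|\tau|}\,e^{-2i\tau\theta(p)}f(p)+O\big(\tau^{-2}\|f\|_{C^4(B_p)}\big),
\]
with $c_p=\pi|\det\operatorname{Hess}\theta(p)|^{-1/2}$. By the Sobolev embedding, $\sum_p\|f\|_{C^4(B_p)}\leq C\|\alpha\|_{H^6}\|\alpha'\|_{H^6}$. Now apply \eqref{ea}.
\end{proof}

The sum in (ii) might exhibit cancellation. We prevent this by a choice of $\tau$.

\begin{lemma}\label{toep}
There are $c>0$ and a sequence $\tau_n\to\infty$ such that, for $\tau=\pm\tau_n$,
\[
\|\Pi(e^{-2i\tau\theta}\alpha)\|\geq c\,|\tau|^{-1}\|\alpha\|\qquad\forall\ \alpha\in\mathcal A.
\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_{2g}$ be the periods of $d\theta$ on a basis of $H_1(M,\Z)$, and let $p_1,\dots,p_s$ represent the $\Gamma$-orbits in $Z$. By Dirichlet's approximation theorem there are $\tau_n\to\infty$ and real numbers $\varepsilon_{n,j}\to0$, $\delta_{n,k}\to0$ with
\[
2\tau_nb_j\equiv\varepsilon_{n,j},\qquad2\tau_n\theta(p_k)\equiv\delta_{n,k}\pmod{2\pi}.
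\]
Choose smooth real $\Gamma$-invariant functions $e_k$ with $e_k(p_k)=1$ and $e_k(p_l)=0$ for $l\neq k$. Let $f_j$ be primitives on $\Hy$ of real closed $1$-forms on $M$ dual to the chosen basis. Subtracting combinations of the $e_k$, we arrange that $f_j(p_k)=0$. Put
\[
\phi_n=\sum_j\varepsilon_{n,j}f_j+\sum_k\delta_{n,k}e_k.
\]
Then $e^{i\phi_n(p)}=e^{2i\tau_n\theta(p)}$ for every $p\in Z$. Moreover $d\phi_n$ is $\Gamma$-invariant, and tends to zero uniformly with all its derivatives.

Given $\alpha\in\mathcal A$, let $\alpha'=\Pi(e^{-i\phi_n}\alpha)$, so that $\|\alpha'\|\leq\|\alpha\|$. Since $D^*\alpha=0$, \eqref{ea} gives $\|D^*(e^{-i\phi_n}\alpha)\|_{H^1}=o(1)\|\alpha\|$, uniformly in $\alpha$. By \eqref{eb} and \eqref{ec},
\[
\sum_{p\in Z}\big|\alpha'(p)-e^{-2i\tau_n\theta(p)}\alpha(p)\big|^2=o(1)\|\alpha\|^2.
\]
Also $\sum_p|\alpha(p)|^2\leq C\|\alpha\|^2$. So Lemma \ref{osc}(ii) yields
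\[
\tau_n\langle e^{-2i\tau_n\theta}\alpha,\alpha'\rangle=\sum_{p\in Z}c_p|\alpha(p)|^2+o(1)\|\alpha\|^2.
\]
By Lemma \ref{sample}, the right side has modulus at least $c\|\alpha\|^2$ for large $n$. After discarding finitely many terms, this proves the claim for $\tau_n$. For $-\tau_n$, replace $\phi_n$ by $-\phi_n$.
\end{proof}

For $z\in\C$ consider the operator from $H^2$ to $L^2$ given by
\[
\Delta_z=e^{-zh}\Delta e^{zh}=\Delta-2z\,\nabla h\cdot\nabla-z^2|dh|^2.
\]
Here we used that $h$ is harmonic. The operator $\Delta_z$ commutes with $\Gamma$, although $h$ is not invariant.

\begin{lemma}\label{carleman}
For $\tau=\pm\tau_n$ and $u\in H^2$ we have $\|u\|\leq C|\tau|^{-1/2}\|\Delta_\tau u\|$.
\end{lemma}

\begin{proof}
We may assume that $u\in C_c^\infty(\Hy)$. Put $f=\Delta_\tau u$, $v=e^{-i\tau\theta}u$ and $\beta=e^{2i\tau\theta}Dv$. Then
\[
D(e^{\tau h}u)=D(e^{\tau F}v)=e^{\tau F}Dv=e^{\tau\bar F}\beta.
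\]
Applying $2D^*$, we get $f=2e^{-i\tau\theta}D^*\beta$. Write $\beta=\alpha+\beta_1$ with $\alpha=\Pi\beta$. By \eqref{eb}, $\|\beta_1\|_{H^1}\leq C\|f\|$.

The form $e^{-2i\tau\theta}\beta=Dv$ is orthogonal to $\mathcal A$. Hence, by Lemma \ref{toep}, Lemma \ref{osc}(i) and \eqref{ea},
\[
c\,|\tau|^{-1}\|\alpha\|\leq\|\Pi(e^{-2i\tau\theta}\alpha)\|=\|\Pi(e^{-2i\tau\theta}\beta_1)\|\leq C|\tau|^{-3/4}\|f\|.
\]
Using \eqref{ea} again, we obtain $\|\beta\|_{H^1}\leq C|\tau|^{1/4}\|f\|$. A second application of Lemma \ref{osc}(i) gives
\[
\|v\|^2=2\langle Dv,D\Delta^{-1}v\rangle=2\langle e^{-2i\tau\theta}\beta,D\Delta^{-1}v\rangle\leq C|\tau|^{-3/4}\|\beta\|_{H^1}\|v\|.
\]
Since $\|u\|=\|v\|$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{noeig}}
Suppose that \eqref{eigen} has a nonzero solution $u$. Define a polynomial with coefficients in $\mathcal N$ by
\[
B(z)=(\Delta_z+W)\Delta^{-1}=1+K(z).
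\]
If $z$ is purely imaginary, then $e^{-zh}u\in H^2$, and so $B(z)$ has a nonzero kernel.

On the other hand, fix $\tau=\tau_n$ with $n$ large. The operators $\Delta_\tau+W$ and $\Delta_{-\tau}+W$ with domain $H^2$ are closed and adjoint to each other, by elliptic regularity. As $W$ is bounded, Lemma \ref{carleman} shows that both satisfy $\|(\Delta_{\pm\tau}+W)v\|\geq\|v\|$. Hence they are bijective, and $B(\tau)$ is invertible.

Let $E=\mathbf 1_{[0,R]}(\Delta)$ and $E'=1-E$. Then $\Tr E<\infty$. Since $K(z)$ is a first order operator composed with $\Delta^{-1}$, we have $\|K(z)E'\|=O(R^{-1/2})$ uniformly in the disc $|z|<2\tau$. Fix $R$ so large that this norm is at most $1/2$. Then $E'B(z)E'$ is invertible on the range of $E'$, and the Schur complement
\[
S(z)=EB(z)E-EB(z)E'\,\big(E'B(z)E'\big)^{-1}E'B(z)E
\]
is a holomorphic function on the disc with values in $E\mathcal NE$. The operator $S(\tau)$ is invertible on the range of $E$, whereas $S(z)$ has a nonzero kernel there for imaginary $z$.

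We now work in the algebra $E\mathcal NE$, on which $\Tr$ is finite. For $\varepsilon>0$ put
\[
q_\varepsilon(z)=\Tr\log\big(S(z)^*S(z)+\varepsilon\big).
\]
Writing $S'=dS/dz$ and using $1-S(S^*S+\varepsilon)^{-1}S^*=\varepsilon(SS^*+\varepsilon)^{-1}$, we compute
\[
\partial_z\partial_{\bar z}\,q_\varepsilon=\varepsilon\,\Tr\Big((S^*S+\varepsilon)^{-1}(S')^*(SS^*+\varepsilon)^{-1}S'\Big)\geq0.
\]
So the functions $q_\varepsilon$ are subharmonic. As $\varepsilon\to0$ they decrease to a function $q$, which is finite at $\tau$ and is therefore subharmonic. For imaginary $z$, the projection onto the kernel of $S(z)$ has positive trace, since $\Tr$ is faithful. Hence $q(z)=-\infty$ on a diameter of the disc. This is impossible, because a line segment is not a polar set. \qed

\section{Proof of Theorem \ref{odd}}

Let $H$ be an analytic Schr\"odinger operator on a closed manifold $M$ of odd dimension. Differentiate the series of Theorem \ref{had} in $t$ and integrate it along the diagonal. For small $t>0$ we get
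\[
w(t)=\sum_{k\geq1}2k\,t^{2k-1}\int_Mu_k(x,x)\,dx.
\]
The right side is an odd analytic function in a neighbourhood of $0$.

Now let $H_1$ and $H_2$ be almost isospectral, and put $T=w_1-w_2$. There are $\varepsilon>0$ and an odd analytic function $f$ on $(-\varepsilon,\varepsilon)$ with $T=f$ on $(0,\varepsilon)$. By Lemma \ref{gap}, $T=f$ on $(-\varepsilon,\varepsilon)$. As $T$ is even, it vanishes on this interval. Applying Lemma \ref{gap} once more, with $I=\R$ and the zero function, we get $T=0$. Hence $\mu_1=\mu_2$, that is, $H_1$ and $H_2$ are isospectral. \qed

\end{document}
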